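\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lct}{lct}

\begin{document}
\title[Critical values of Morsifications]{Critical values of Morsifications and variations of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S30, 32S35; Secondary 14B07, 14D07}

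\begin{abstract}
We study the number of distinct critical values of a Morsification of an isolated hypersurface singularity in $n$ variables. Arnold asked in 1975 for the minimum of this number, and conjectured that it is $n+1$. We prove that it is always at least $n+1-2\alpha$, where $\alpha$ is the minimal exponent. Thus the conjectured value is a lower bound whenever the log canonical threshold is less than $\frac12$, and it is the exact minimum for the Brieskorn--Pham singularities in this range. As an upper bound it fails: a general singularity of modality $m$ requires at least $m+2$ critical values, with equality for the ordinary multiple points of plane curves. The first bound is a special case of a subadditivity property of the spectrum, which relates all the singular fibers of a deformation.
\end{abstract}

\maketitle

\section{Introduction}\label{sectintro}
One of the basic ways of studying a degenerate critical point of a holomorphic function is to break it into nondegenerate ones by a small deformation, a \emph{Morsification}. The number of critical points obtained is always the Milnor number $\mu$. The number of critical \emph{values} is $\mu$ for a generic deformation, but it can be much smaller for a special one. For instance, the Chebyshev polynomials $T_a$ have only the critical values $\pm1$. Consequently, the sum $T_{a_1}(x_1)+\dots+T_{a_n}(x_n)$ gives a Morsification of $x_1^{a_1}+\dots+x_n^{a_n}$ with $n+1$ critical values, however large the exponents are. Polynomials of this kind underlie Chmutov's hypersurfaces with many nodes \cite{chmutov}. In Problem 1975-13 of \cite{problems}, Arnold asks for the least number $\nu(f)$ of critical values of a Morsification of a singularity $f$. He proposes the answer $n+1$, where $n$ is the number of variables (or the corank). This problem is the subject of the present paper.

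\smallskip

The results that bear on the question are classical. By the theorem of A'Campo, Gabrielov, Lazzeri and L\^e \cite{acampo,gabrielov2,lazzeri,le}, a singularity cannot split within a single level, so that $\nu(f)\ge2$ for $\mu\ge2$. The decompositions of the simple singularities are described by the work of Looijenga \cite{looijenga} and Lyashko \cite{lyashko}. Among them, $D_4$ has corank two and a Morsification with two critical values, so some hypothesis is needed in Arnold's conjecture. Finally, the semicontinuity of the spectrum, due to Varchenko \cite{varchenko2} and Steenbrink \cite{steenbrink2}, bounds the number of critical points on each level. For $x_1^d+\dots+x_n^d$ this gives a lower bound for $\nu$ of order only $\sqrt n$. We do not know of an earlier bound that is linear in $n$.

\smallskip

The weakness of the semicontinuity theorem, for our purposes, is that it treats one level at a time. Our main result involves all levels simultaneously. Call the difference between the largest and the smallest spectral numbers of $f$ its \emph{width} $w(f)$. We prove that if a deformation of $f$ has $k$ critical values, and $w_i$ is the largest width of a critical point on the $i$-th level, then
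\begin{equation}\label{eqintro}
w(f)+1\le\sum_{i=1}^k(w_i+1).
\end{equation}
A nondegenerate critical point has width zero. Thus $\nu(f)\ge w(f)+1=n+1-2\alpha(f)$, where $\alpha(f)$ is the minimal exponent. The contents of the paper are outlined below, and the precise statements are given at the beginning of each section.

\smallskip

In section \ref{sectvhs}, we prove the analogue of (\ref{eqintro}) for an abstract variation of Hodge structure on the punctured affine line (Theorem \ref{thmvhs}). The spectra at the finite punctures play the role of the singular fibers, and the spectrum at infinity plays the role of $f$. We apply the Higgs field repeatedly to a section of the top Hodge bundle, and use the fact that the resulting Higgs subbundle has non-positive degree \cite{simpson}. This is the method of the Arakelov inequalities of Peters \cite{peters}, Jost--Zuo \cite{jostzuo} and Viehweg--Zuo \cite{viehwegzuo}. The additional observation is that a puncture with narrow spectrum creates poles during only a few steps of the iteration. For a nondegenerate critical point it does so only once.

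\smallskip

In section \ref{sectsub}, we deduce (\ref{eqintro}) (Theorem \ref{thmsub}). There are two obstacles. The first is the eigenvalue $1$ of the monodromy, which we remove by the familiar device of adding a power of a new variable (compare \cite{varchenko2,steenbrink2}). The second is that the critical values may collide at several different rates. They then form a tree of clusters. We obtain a limit variation for each cluster, and apply the result of section \ref{sectvhs} inductively along the tree.

\smallskip

In the last section, we return to Arnold's problem. The bound $\nu(f)\ge n+1$ holds for every singularity with log canonical threshold less than $\frac12$, in particular for every singularity of multiplicity greater than $2n$ (Theorem \ref{thmlower}). In this range the Chebyshev Morsifications are therefore optimal (Theorem \ref{thmsharp}). On the other hand, $\nu(f)$ is not bounded above in terms of $n$. A dimension count shows that a general singularity of modality $m$ has $\nu\ge m+2$, and we prove that equality holds for the ordinary multiple points of plane curves (Theorem \ref{thmgeneral}). For example, if $d\ge5$, then $\nu(x^d+y^d)=3$, while a general ordinary $d$-fold point has $\nu=\binom{d-2}{2}+2$. In particular, $\nu$ is not a topological invariant.

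\smallskip

In conclusion, Arnold's conjecture is false as an equality, but it is true and sharp as a lower bound for all sufficiently degenerate singularities. We do not obtain a formula for $\nu(f)$ valid for every $f$. We also leave open the best constant $c$ for which $\nu(f)\ge c\cdot\mathrm{corank}(f)$ always holds. Our results place it between $\frac13$ and $\frac12$.

\subsection*{Notations and Conventions}
Our general reference for singularities is \cite{agv}. A \emph{singularity} is a holomorphic germ $f:(\bC^n,0)\to(\bC,0)$ with an isolated critical point. A \emph{deformation} of $f$ is a holomorphic germ $F(x,t)=F_t(x)$ at the origin of $\bC^n\times\bC$ with $F_0=f$. By the critical points of $F_t$ we mean those that tend to the origin with $t$. The deformation is a \emph{Morsification} if they are nondegenerate for small $t\ne0$.

The spectrum $\Sp(f)$ of Steenbrink \cite{steenbrink1} is normalized to lie in $(0,n)$. It is symmetric about $\frac n2$. Its least element is $\alpha(f)$, and $w(f)=n-2\alpha(f)$. If $f$ is quasi-homogeneous of degree one, $\alpha(f)$ is the sum of the weights. We use the following standard facts.
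\begin{itemize}
\item[(S1)] The spectral numbers of $f(x)+g(y)$ are the sums of those of $f$ and $g$ \cite{scherksteenbrink}. In particular, the width is additive, and it is unchanged by adding squares of new variables.
\item[(S2)] The spectrum is constant in $\mu$-constant families \cite{varchenko1}.
\item[(S3)] We have $\lct(f)=\min(1,\alpha(f))$. If $f$ has multiplicity $m$, then $\alpha(f)\le\frac nm$. (Add a general form of degree $m$ and apply semicontinuity \cite{steenbrink2}.)
\end{itemize}
For a real number $x$ we write $x_+=\max(x,0)$.

\section{The spectrum at infinity of a variation of Hodge structure}\label{sectvhs}
In this section, we bound the behavior at infinity of a variation of Hodge structure on $\bC\setminus\{c_1,\dots,c_k\}$ in terms of its behavior at the points $c_i$.

By a \emph{variation} we always mean a polarized complex variation of Hodge structure. It consists of a smooth bundle with an orthogonal decomposition $E=\bigoplus_q E^q$ for the Hodge metric, and a flat connection $\nabla+\theta+\theta^*$. Here $\nabla$ is unitary and preserves the grading, and it makes each $E^q$ a holomorphic bundle. The Higgs field is $\theta=A\,ds$, where $s$ is the coordinate on $\bC$ and $A:E^q\to E^{q+1}$ is holomorphic. For the middle cohomology of a family of $n$-folds, $E^q=H^{n-q,q}$.

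\begin{definition}\label{defspectrum}
Let $E$ be a variation defined on a punctured neighborhood of $c\in\bC$. The bundle $E^q$ has an adapted holomorphic frame whose members have norms $|s-c|^{a+o(1)}$ with $0\le a<1$ (see (V2) below). The \emph{spectrum} $\Sp_c(E)$ is the collection of the numbers $q+a$ with $a\neq0$, for all $q$. We define $\Sp_\infty(E)$ in the same way, using frames with norms $|s|^{a+o(1)}$ as $s\to\infty$. We say that $c$ is \emph{admissible} if the local monodromy at $c$ is the identity on its generalized eigenspace for the eigenvalue $1$.
\end{definition}

\begin{theorem}\label{thmvhs}
Let $E$ be a variation on $\bC\setminus\{c_1,\dots,c_k\}$, $k\ge1$, such that all the $c_i$ are admissible. Let $\beta\in\bR$ and $w_1,\dots,w_k\ge0$, and define $w$ by $w+1=\sum_i(w_i+1)$. If
$$\Sp_{c_i}(E)\subset\left[\beta-\tfrac{w_i}2,\ \beta+\tfrac{w_i}2\right]\quad\textrm{for all } i,$$
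then $\Sp_\infty(E)\subset\left[\beta-\frac w2,\ \beta+\frac w2\right]$.
\end{theorem}

The following example fixes the normalizations.

\begin{example}
Let $E$ be the first cohomology of the curves $y^2=x^3+s$. The form $dx/y$ spans $E^0$, and its norm is a constant times $|s|^{-1/6}$. Thus $E^0$ has a frame of norm $|s|^{5/6}$, and its dual $E^1$ has a frame of norm $|s|^{1/6}$. We get $\Sp_0(E)=\Sp_\infty(E)=\{\frac56,\frac76\}$, the spectrum of the cusp.
\end{example}

The proof of Theorem \ref{thmvhs} is given in \S\ref{proofvhs}. The key step is the estimate of \S\ref{sectpoles}.

\subsection{Standard facts about variations on curves}\label{sectfacts}
Let $p$ be a puncture, with local coordinate $z=s-c$ or $z=1/s$. The \emph{order} $\ord_pv$ of a holomorphic section $v$ of $E^q$ near $p$ is the supremum of the real numbers $o$ such that $|v|=O(|z|^o)$. We call $v$ \emph{meromorphic} if $\ord_pv>-\infty$. We use the following results of Griffiths and Schmid \cite{schmid}. For complex variations, see Simpson \cite{simpson} and Sabbah--Schnell \cite{sabbahschnell}.
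\begin{itemize}
\item[(V1)] There is a constant $C$, depending only on the rank, such that $|A(s)|\le C/R$ whenever $E$ is defined on the disc of radius $R$ about $s$.
\item[(V2)] Near $p$, the bundle $E^q$ has an \emph{adapted} frame $(e_j)$. This means that the meromorphic sections are the sums $\sum h_je_j$ with $h_j$ meromorphic, and that such a sum has order $\min_j(\ord h_j+\ord e_j)$. The dual frame is adapted, with opposite orders. The filtration by order is the one induced by the Deligne extensions. In particular, the number of $e_j$ with order congruent to $a$ modulo $\bZ$ is the corresponding Hodge number of the limit mixed Hodge structure, on the generalized eigenspace of the monodromy for the eigenvalue $e^{-2\pi ia}$.
\item[(V3)] At a finite puncture $c$ we have $\ord_c(Av)\ge\ord_cv-1$. On the graded piece of order zero, $(s-c)A$ is induced by a multiple of the logarithm of the unipotent part of the monodromy. Hence the inequality is strict if $c$ is admissible and $\ord_cv\in\bZ$.
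\item[(V4)] If $v$ is a holomorphic section of $E^q$ with $Av=0$, then $\log|v|$ is subharmonic, and $\partial_s\partial_{\bar s}|v|^2=|\nabla_{\partial_s}v|^2+|A^*v|^2$.
\end{itemize}
Note that (V1) gives $\ord_\infty(Av)\ge\ord_\infty v+1$. We need the degree inequality for Higgs subbundles in the following form.

\begin{lemma}\label{lemmadegree}
Let $E$ be a variation on $\bC\setminus\{c_1,\dots,c_k\}$, and let $v\ne0$ be a holomorphic section of $E^q$ with $Av=0$. Assume that $\ord_{c_i}v\ge o_i$ and $\ord_\infty v\ge o_\infty$. Then $o_\infty+\sum o_i\le0$. If all these numbers are zero, then $\nabla v=0$ and $A^*v=0$.
\end{lemma}
\begin{proof}
By (V4), the function $u=\log|v|-\sum o_i\log|s-c_i|$ is subharmonic. For every $\epsilon>0$ it is at most $\epsilon\bigl|\log|s-c_i|\bigr|$ near $c_i$, so it extends to a subharmonic function on $\bC$. Near infinity, $u\le(\epsilon-o_\infty-\sum o_i)\log|s|$. The maximum principle gives the first statement. If all the numbers vanish, then $u\le o(\log|s|)$, and thus $u$ is constant. So $|v|$ is constant, and we conclude by (V4).
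\end{proof}

\subsection{The poles of the iterated Higgs field}\label{sectpoles}
By (V3), each application of $A$ can increase the order of a pole by one. We show that this happens only while $q$ is crossing the spectrum.

\begin{lemma}\label{lemmapoles}
Let $c$ be an admissible puncture with $\Sp_c(E)\subset[b,b+w]$. Set $N=\lfloor w\rfloor+1$ and
$$\varphi(q)=\min\bigl(N,\ (q+1-b)_+\bigr).$$
Let $v$ be a meromorphic section of $E^q$ near $c$.
\begin{itemize}
\item[i)] If $\ord_cv>-1$, then $\ord_cv\ge-\varphi(q)$.
\item[ii)] If $\ord_cv\ge-\varphi(q)$, then $\ord_c(Av)\ge-\varphi(q+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
By (V2), if the order of a section of $E^q$ has fractional part $a\ne0$, then $q+a\in\Sp_c(E)$. In i) we may assume that the order is negative. It is then $a-1$ with $q+a\ge b$. So it is at least $-(q+1-b)$, and it is also greater than $-N$.

For ii), let $o=\ord_cv$ and $o'=\ord_c(Av)$, and assume $Av\neq0$. We first claim that
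\begin{equation}\label{eqpole}
o'\ge-(q+2-b)_+.
\end{equation}
If $q+1\ge b$, this follows from $o'\ge o-1$. If $q+1<b$, then $o\ge0$, and (V3) gives $o'>-1$. Now (\ref{eqpole}) follows from i).

It remains to see that $o'\ge-N$. Since $o\ge-N$ and $N$ is an integer, (V3) gives $o'>-N-1$. Suppose that $o'<-N$. Then $o'=a-N-1$ with $0<a<1$, and $q+1+a$ is a spectral number. Since $o'<0$, the inequality (\ref{eqpole}) reads $a-N-1\ge b-q-2$. Thus $q+1+a\ge b+N>b+w$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmvhs}}\label{proofvhs}
The dual variation, graded by $(E^*)^q=(E^{-q})^*$, has spectral numbers $1-\alpha$ at every puncture, where $\alpha$ runs over those of $E$. It therefore suffices to prove the lower bound. Suppose that there is an $\alpha\in\Sp_\infty(E)$ with $\alpha<\beta-\frac w2$, and take such an $E$ of minimal rank. Let $N_i$ and $\varphi_i$ be given by Lemma \ref{lemmapoles} at $c_i$, with $b_i=\beta-\frac{w_i}2$.

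\subsubsection{The initial section}
Let $q_0$ be the least index with $E^{q_0}\ne0$. Then $q_0\le\lfloor\alpha\rfloor$. We set
$$\alpha_0=\min(\alpha,q_0+1),\qquad y_0=q_0+1-\alpha_0\in[0,1),\qquad D=\beta-\alpha_0.$$
Note that $D>\frac w2$. Extend $E^{q_0}$ to a vector bundle $\calE$ on $\bP^1$ whose local sections are those of order $>-1$ at each $c_i$, and of order $\ge0$ at infinity.

We claim that $\calE$ is globally generated. Otherwise $\calE$ has a line bundle summand of negative degree. There is then a nonzero homomorphism $\xi$ from $\calE$ to the sheaf of functions vanishing at infinity. We view $\xi$ as a section of $(E^{q_0})^*$. By (V2), $\ord_{c_i}\xi\ge0$ and $\ord_\infty\xi>0$. Since $q_0$ is minimal, $\xi$ is killed by the Higgs field of $E^*$. This contradicts Lemma \ref{lemmadegree}.

It follows that $\calE$ has a global section $v_0\ne0$ with $\ord_\infty v_0\ge y_0$. This is clear if $y_0=0$. If $y_0>0$, then $\alpha=\alpha_0=q_0+(1-y_0)$, so an adapted frame of $\calE$ at infinity contains a section $e$ of order $y_0$. We take $v_0$ to have the same value as $e$ in the fiber of $\calE$ at infinity. Then $v_0-e$ has order at least $1$.

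\subsubsection{The degree of the Higgs subbundle}
Let $v_j=A^jv_0$, a section of $E^{q_0+j}$, and let $\ell$ be the last index with $v_\ell\ne0$. Set $y_j=y_0+j$ and $Y=y_\ell$. By (V1) and Lemma \ref{lemmapoles},
$$\ord_\infty v_j\ge y_j,\qquad \ord_{c_i}v_j\ge-\varphi_i(q_0+j).$$
The section $v_0\wedge\dots\wedge v_\ell$ of the variation $\bigwedge^{\ell+1}E$ is nonzero, lies in a single graded piece, and is killed by the Higgs field. Lemma \ref{lemmadegree} gives
\begin{equation}\label{eqdegree}
\sum_{j=0}^\ell y_j\ \le\ \sum_{i=1}^k\sum_{j=0}^\ell\varphi_i(q_0+j).
\end{equation}

\subsubsection{The numerical contradiction}
We have
$$\varphi_i(q)=\sum_{m=0}^{N_i-1}\bigl[(q+1-b_i-m)_+-(q-b_i-m)_+\bigr].$$
The sum over $j$ telescopes. Since $q_0+\ell+1-b_i=Y-D+\frac{w_i}2$, we obtain
$$\sum_{j=0}^\ell\varphi_i(q_0+j)\le\sum_{m=0}^{N_i-1}\left(Y-D+\frac{w_i}2-m\right)_+=m_i(Y-D)+\frac{m_i(w_i+1-m_i)}2,$$
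where $m_i$ is the number of positive terms in the middle sum. Let $M=\sum m_i$. Since $m_i\le N_i\le w_i+1$ for all $i$, we have $w_i+1-m_i\le w+1-M$. Thus the right side of (\ref{eqdegree}) is at most
$$M(Y-D)+\frac{M(w+1-M)}2.$$
Assume that $M\ge1$. Since $D>\frac w2$, this number is strictly less than
$$MY-\frac{M(M-1)}2=Y+(Y-1)+\dots+(Y-M+1).$$
The sequence $Y,Y-1,\dots$ consists of the non-negative numbers $y_\ell,\dots,y_0$, followed by negative numbers. So the last sum is at most $\sum y_j$, which contradicts (\ref{eqdegree}).

We conclude that $M=0$. Then (\ref{eqdegree}) forces $\ell=0$, $y_0=0$, and $\varphi_i(q_0)=0$ for all $i$. By the second part of Lemma \ref{lemmadegree}, $v_0$ spans a trivial subvariation. Its orthogonal complement is a variation of smaller rank with the same spectra, and its punctures are admissible. This contradicts the choice of $E$. \qed

\section{Subadditivity of the width of the spectrum}\label{sectsub}
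We now pass from variations to singularities. Let $F$ be a deformation of $f$. After a base change $t\mapsto t^e$, the critical points of $F_t$ are holomorphic functions of $t$, with constant Milnor numbers for small $t\ne0$. The distinct critical values $c_1(t),\dots,c_k(t)$ are then holomorphic and vanish at $t=0$. Let $w_i$ be the largest width of a critical point of $F_t$ with value $c_i(t)$. By (S2), it does not depend on the small parameter $t\neq0$.

\begin{theorem}\label{thmsub}
For every deformation of an isolated hypersurface singularity $f$, we have
$$w(f)+1\le\sum_{i=1}^k(w_i+1).$$
Equivalently, if $\alpha_i$ is the least minimal exponent of a critical point on the $i$-th level, then $n+1-2\alpha(f)\le\sum_i(n+1-2\alpha_i)$.
\end{theorem}

Semicontinuity gives $w_i\le w(f)$ for each $i$. Theorem \ref{thmsub} is an inequality in the opposite direction: the singular fibers, taken together, cannot be much milder than $f$. We attach variations to the deformation in \S\ref{sectmodel}, and discuss their limits in \S\ref{sectlimits}. The proof is completed in \S\ref{proofsub}.

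\subsection{The variations associated to a deformation}\label{sectmodel}
We begin with the usual projective model of a singularity (see \cite{brieskorn,scherksteenbrink}). Fix a prime $d>\mu+1$. By finite determinacy, we may replace $f$ by the sum of its $(\mu+1)$-jet and a general form of degree $d$. By Bertini's theorem, this form is nonsingular, and the origin is the only singular point of $\{f=0\}$. The Milnor algebra of $f$ has a basis of monomials $g_1,\dots,g_\mu$ of degree less than $d$. By versality, we may assume that $F_t=f+\sum\lambda_j(t)g_j$.

Let $Y_{t,s}\subset\bP^{n+1}$ be the closure of the affine hypersurface
$$F_t(x)+z^d=s.$$
Fix a small disc $\Delta$ about $s=0$. For $t$ small and $s\in\Delta$, the only singularities of $Y_{t,s}$ are the points $(p,0)$, where $p$ is a critical point of $F_t$ near the origin with value $s$. The $d$-th roots of unity act on $Y_{t,s}$ through $z$. Fix a nontrivial character $\chi$ of this group. The $\chi$-eigenspaces of $H^n(Y_{t,s},\bC)$ are primitive, and they form a variation $E_t$ on $\Delta\setminus\{c_1(t),\dots,c_k(t)\}$.

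The $\chi$-eigenspace in the vanishing cohomology of $z^d$ is one-dimensional. We denote its spectral number by $\kappa\in\{\frac1d,\dots,\frac{d-1}d\}$. The choice of $d$ is used through the following remark:
\begin{itemize}
\item[$(*)$] an integral matrix of size at most $\mu$ has no eigenvalue that is a root of unity of order divisible by $d$.
\end{itemize}
Indeed, such a root of unity has degree at least $d-1>\mu$ over $\mathbb{Q}$.

\begin{lemma}\label{lemmalocal}
Let $t$ be small (possibly zero), and let $c$ be a critical value of $F_t$. Then $\Sp_c(E_t)$ is the union of the translates $\Sp(F_t,p)+\kappa$, over the critical points $p$ with value $c$.
\end{lemma}
\begin{proof}
The vanishing cohomology of $F_t+z^d$ at $(p,0)$ is the tensor product of those of $F_t$ and $z^d$. This decomposition is compatible with the monodromy, and the roots of unity act on the second factor. By $(*)$, the monodromy eigenvalues of the first factor have order prime to $d$. Hence the $\chi$-eigenspace is determined by the $d$-primary parts of the monodromy eigenvalues, and none of its eigenvalues is $1$. By (S1), its spectral numbers are those of $\Sp(F_t,p)+\kappa$.

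The vanishing cycle sequence of the family $Y_{t,s}$ at $s=c$ is an equivariant exact sequence of mixed Hodge structures \cite{steenbrink1}. The monodromy is trivial on the cohomology of $Y_{t,c}$. So, for the eigenvalues different from $1$, the limit mixed Hodge structure is the sum of the vanishing cohomologies. By (V2), Definition \ref{defspectrum} then agrees with the definition of the non-integral spectral numbers of the singular points (see \cite{scherksteenbrink}).
\end{proof}

We also need to control the monodromy around a group of critical values.

\begin{lemma}\label{lemmaadmissible}
Let $t$ be small, and let $B\subset\Delta$ be a closed disc whose boundary contains no $c_i(t)$. The monodromy $T$ of $E_t$ along $\partial B$ is annihilated by a polynomial $(X-1)Q(X)$ with $Q(1)\ne0$.
\end{lemma}
\begin{proof}
It suffices to prove this on the full group $H=H_n(Y_{t,s},\bC)$, which Poincar\'e duality identifies with $H^n$. Add a small general linear form to $F_t$, and then a much smaller multiple of $z$ to $z^d$. This does not change the conjugacy class of $T$. Suppose that the perturbation of $F_t$ has $\mu'\le\mu$ critical values in $B$. Choose a distinguished system of paths for it in which these values are consecutive and are reached through $B$.

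By Gabrielov's theorem on direct sums (\cite{gabrielov1}, \cite[vol.~II, \S2.7]{agv}), the critical values of the sum that lie in $B$ give $\mu'(d-1)$ consecutive members of a distinguished basis. Their triangular Seifert matrix is $\pm S'\otimes S''$. Here $S'$ is a unimodular integral matrix of size $\mu'$, and $S''$ is a Seifert matrix of $z^d$.

Let $\Phi$ be the vector space freely generated by these vanishing cycles, and let $\iota:\Phi\to H$ be the natural map. The operator $T$ is the product of the corresponding Picard--Lefschetz transformations. Let $T_\Phi$ be the same product, computed on $\Phi$ by means of the intersection numbers. Then $T\iota=\iota T_\Phi$, and the image of $T-1$ lies in $\iota(\Phi)$. Thus $(X-1)Q(X)$ annihilates $T$, where $Q$ is the characteristic polynomial of $T_\Phi$.

Finally, the expression of the monodromy in terms of the Seifert matrix gives $T_\Phi=\pm M'\otimes M''$. Here $M'$ is integral of size $\mu'$, and $M''$ is the monodromy of $z^d$. The eigenvalues of $M''$ are primitive $d$-th roots of unity. By $(*)$, $Q(1)\ne0$.
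\end{proof}

\subsection{Limits of variations}\label{sectlimits}
We need two consequences of (V1). The first is the usual normal families argument for period maps.

\begin{lemma}\label{lemmacompact}
Let $\Omega\subset\bC$ be the complement of a finite set. Let $E_j$ be a sequence of variations with the same Hodge numbers, such that every compact subset of $\Omega$ lies in the domain of $E_j$ for large $j$. Then a subsequence converges to a variation on $\Omega$. More precisely, for suitable markings, the monodromy operators converge, and the period maps converge locally uniformly on the universal cover of $\Omega$.
\end{lemma}
\begin{proof}
The isometry group $G$ of the polarization acts transitively on the period domain, with compact stabilizers. Choose the markings so that all the period maps take the same value at a base point. By (V1), on each compact subset of the universal cover the maps are uniformly Lipschitz for a complete invariant metric. Hence a subsequence converges to a holomorphic horizontal map. The monodromy along a fixed loop moves the value at the base point a bounded distance, and so it stays in a compact subset of $G$. Passing to a further subsequence, the monodromy representations converge. The limit map is equivariant for the limit representation.
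\end{proof}

The second consequence is that the spectrum makes sense on a long annulus. Fix a rank, and a finite subset $\Lambda$ of the unit circle containing $1$. Choose $\delta>0$ such that the closed discs of radius $\delta$ about the points of $\Lambda$ are disjoint. Let $E$ be a variation of this rank on an annulus
$$Z=\{r_1<|s-c|<r_2\},\qquad 0\le r_1<r_2\le\infty,$$
whose monodromy has eigenvalues in $\Lambda$. We call the circle $|s-c|=\rho$ \emph{$L$-deep} if $e^Lr_1\le\rho\le e^{-L}r_2$. Let $T$ and $U$ be the holonomies of the flat connection and of $\nabla$ along this circle, oriented counterclockwise. Note that $U$ is unitary and preserves each $E^q$.

\begin{lemma}\label{lemmaneck}
There is a number $L$, depending only on the rank, $\Lambda$ and $\delta$, with the following properties.
\begin{itemize}
\item[i)] On an $L$-deep circle, every eigenvalue of $U$ is within $\delta/2$ of $\Lambda$. The number $m(q,\lambda)$ of eigenvalues of $U|_{E^q}$ within $\delta$ of $\lambda\in\Lambda$ does not depend on the circle.
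\item[ii)] Let $\Sp(E,Z)$ be the collection of the numbers $q+a$, $0<a<1$, taken with multiplicities $m(q,e^{-2\pi ia})$. If $r_1=0$, then $\Sp(E,Z)=\Sp_c(E)$. If $r_2=\infty$, then $\Sp(E,Z)=\Sp_\infty(E)$.
\end{itemize}
\end{lemma}
\begin{proof}
Applying (V1) in the coordinate $\log(s-c)$, we get $|(s-c)A|\le C/L$ on an $L$-deep circle. Since $\nabla$ is unitary, it follows that
\begin{equation}\label{eqholonomy}
|T-U|=O(1/L)
\end{equation}
in the Hodge norm. Thus, for large $L$, the characteristic polynomial of $U$ is close to that of $T$. This gives the first statement of i). The second follows because $U$ varies continuously with $\rho$.

For ii), we use the $\mathrm{SL}_2$-orbit theorem, in the weak form given by the convergence of the rescaled period map in \cite{sabbahschnell}. Approach the puncture along a ray, and let $T_{ss}$ be the semisimple part of $T$. After conjugation by suitable isometries commuting with $T_{ss}$, the operator $T$ converges to $T_{ss}$, and the Hodge structure converges to a polarized Hodge structure preserved by $T_{ss}$. On each eigenspace of $T_{ss}$, the Hodge filtration of this limit has the same graded dimensions as that of the limit mixed Hodge structure. By (\ref{eqholonomy}), the eigenvalues of $U|_{E^q}$ tend to those of $T_{ss}$ on the $q$-th piece of the limit. By (V2), these are the numbers $e^{-2\pi ia}$, where $a$ runs over the exponents of Definition \ref{defspectrum}. At infinity, both the orientation of the circle and the sign of the order are reversed, and the conclusion is the same.
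\end{proof}

\begin{remark}\label{remarklimit}
The convergence in Lemma \ref{lemmacompact} is smooth on compact sets, because the period maps are holomorphic. Hence the eigenvalues of $U|_{E^q}$ converge along any convergent sequence of circles. If these circles and their limit are $L$-deep in the respective annuli, the integers $m(q,\lambda)$ are eventually equal to those of the limit.
\end{remark}

\subsection{Proof of Theorem \ref{thmsub}}\label{proofsub}
We restrict to small real $t>0$, and we write $\val$ for the order of vanishing at $t=0$.

\subsubsection{Clusters of critical values}
For a nonempty subset $I\subset\{1,\dots,k\}$, define
$$e_I=\min_{i\ne j\in I}\val(c_i-c_j),\qquad e'_I=\max_{i\in I,\ j\notin I}\val(c_i-c_j).$$
By convention, $e_I=\infty$ if $I$ is a singleton, and $e'_I=0$ if $I$ is the whole set. We call $I$ a \emph{cluster} if $e'_I<e_I$. The singletons and the whole set are clusters. For a cluster $I$, let $c_I$ be one of the $c_i$ with $i\in I$, and set
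$$Z_I(t)=\left\{Kt^{e_I}<|s-c_I(t)|<K^{-1}t^{e'_I}\right\},$$
where $K$ is a large constant and $t^\infty=0$. For small $t$, this annulus lies in $\Delta$, contains no critical value, and surrounds exactly the $c_i(t)$ with $i\in I$. The ratio of its radii tends to infinity as $t\to0$.

The annuli vary continuously, so the conjugacy class of the monodromy $T_I$ of $E_t$ around $Z_I(t)$ does not depend on $t$. By (\ref{eqholonomy}), its eigenvalues have modulus one. Let $\Lambda$ consist of $1$ and the eigenvalues of all the $T_I$, and fix $\delta$ and $L$ as in Lemma \ref{lemmaneck}. There are finitely many possibilities for $\Sp(E_t,Z_I(t))$. We choose a sequence $t\to0$ along which it is constant for every $I$, and denote its value by $\Sp_I$.

Let $\beta=\frac n2+\kappa$, and define $w_I$ by $w_I+1=\sum_{i\in I}(w_i+1)$. We claim that, for every cluster $I$,
\begin{equation}\label{eqcluster}
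\Sp_I\subset\left[\beta-\tfrac{w_I}2,\ \beta+\tfrac{w_I}2\right].
\end{equation}

\subsubsection{The induction}
If $I$ is a singleton, $Z_I(t)$ is a punctured disc. Then (\ref{eqcluster}) follows from Lemma \ref{lemmaneck} ii), Lemma \ref{lemmalocal}, and the symmetry of the spectrum.

Assume now that $I$ has at least two elements. The relation $\val(c_i-c_j)>e_I$ partitions $I$ into smaller clusters $I_1,\dots,I_r$, each satisfying $e'_{I_l}=e_I$. We introduce the coordinate
$$\sigma=\frac{s-c_I(t)}{t^{e_I}}.$$
As $t\to0$, the critical values belonging to $I_l$ tend to a point $\sigma_l$, and the points $\sigma_1,\dots,\sigma_r$ are distinct. The other critical values and the boundary of $\Delta$ go to infinity. By Lemma \ref{lemmacompact}, a subsequence of the rescaled variations $E_t$ converges to a variation $E$ on $\bC\setminus\{\sigma_1,\dots,\sigma_r\}$.

The monodromy of $E$ around $\sigma_l$ is a limit of conjugates of $T_{I_l}$. It therefore has the same characteristic polynomial as $T_{I_l}$, and it is annihilated by the polynomial that Lemma \ref{lemmaadmissible} provides for $T_{I_l}$. In particular, $\sigma_l$ is admissible. Similarly, the monodromy of $E$ around a large circle has the same eigenvalues as $T_I$.

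Let $\rho$ be sufficiently small. For small $t$, the circle $|s-c_{I_l}(t)|=\rho t^{e_I}$ is $L$-deep in $Z_{I_l}(t)$. These circles converge to $|\sigma-\sigma_l|=\rho$, which is $L$-deep in a punctured disc about $\sigma_l$. By Remark \ref{remarklimit} and Lemma \ref{lemmaneck} ii),
$$\Sp_{\sigma_l}(E)=\Sp_{I_l}.$$
The same argument for the circles $|\sigma|=\rho^{-1}$ gives $\Sp_\infty(E)=\Sp_I$. By induction, (\ref{eqcluster}) holds for each $I_l$. Since $w_I+1=\sum_l(w_{I_l}+1)$, Theorem \ref{thmvhs} gives (\ref{eqcluster}) for $I$.

\subsubsection{The outer annulus}
Finally, let $I$ be the whole set, and fix a sufficiently small $\rho$. The circle $|s-c_I(t)|=\rho$ is $L$-deep in $Z_I(t)$ for small $t$. The hypersurfaces $Y_{t,s}$ form a smooth family near $\{t=0,\ |s|=\rho\}$, so $E_t$ converges to $E_0$ there. As above, $\Sp_I=\Sp_0(E_0)$, and this is $\Sp(f)+\kappa$ by Lemma \ref{lemmalocal}. Now (\ref{eqcluster}) says that $w(f)\le w_I$, as needed. \qed

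\section{Applications to Arnold's problem}\label{sectarnold}
In this section, we discuss the least number $\nu(f)$ of distinct critical values of a Morsification of $f$. We assume throughout that $\mu\ge2$. By the splitting lemma, $f$ is equivalent to $g(x_1,\dots,x_r)+x_{r+1}^2+\dots+x_n^2$, where $r$ is the corank and $g$ has multiplicity at least three.

\begin{theorem}\label{thmlower}
Every isolated hypersurface singularity satisfies
$$\nu(f)\ge n+1-2\alpha(f)=r+1-2\alpha(g)\ge\frac r3+1.$$
If $\lct(g)<\frac12$, and in particular if $g$ has multiplicity greater than $2r$, then $\nu(f)\ge r+1$.
\end{theorem}

The first inequality, rounded up to an integer, determines $\nu$ in the following cases.

\begin{theorem}\label{thmsharp}\leavevmode
\begin{itemize}
\item[i)] If $\sum_{i=1}^n\frac1{a_i}<\frac12$, then $\nu(x_1^{a_1}+\dots+x_n^{a_n})=n+1$.
\item[ii)] If $N\ge\max(4,m+2)$, the singularity $\sum_{i=1}^m(x_iy_i^2+x_i^{N-1})$ has corank $2m$ and $\nu=m+1$.
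\end{itemize}
\end{theorem}

Thus $r+1$ is the correct bound in the range of Theorem \ref{thmlower}, while outside this range $\nu$ can be as small as $\frac r2+1$. In the opposite direction, a general singularity needs many more critical values than Arnold's conjecture predicts.

\begin{theorem}\label{thmgeneral}\leavevmode
\begin{itemize}
\item[i)] Let $\Sigma$ be an irreducible component of the $\mu$-constant stratum in the base of a miniversal unfolding, and let $m=\dim\Sigma$. Outside a nowhere dense analytic subset of $\Sigma$, the corresponding singularities satisfy $\nu\ge m+2$.
\item[ii)] For the ordinary $d$-fold points of plane curves, $d\ge4$, this bound is attained: a general such singularity has $\nu=\binom{d-2}2+2$.
\end{itemize}
\end{theorem}

Here the $\mu$-constant stratum consists of the functions with a critical point of Milnor number $\mu$ and critical value zero. Its dimension is the modality \cite{gabrielov2}. In ii), ``general'' refers to the stratum of a product of $d$ distinct real linear forms.

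\subsection{Proofs of Theorems \ref{thmlower} and \ref{thmsharp}}
For a Morsification all the $w_i$ vanish. Theorem \ref{thmsub} then gives $\nu(f)\ge w(f)+1$. We have $w(f)=w(g)=r-2\alpha(g)$ by (S1), and $\alpha(g)\le\frac r3$ by (S3). If $\lct(g)<\frac12$, then $\alpha(g)<\frac12$, so the integer $\nu(f)$ is greater than $r$. The statement on the multiplicity follows from (S3). This proves Theorem \ref{thmlower}.

For Theorem \ref{thmsharp}, recall how a polynomial gives a deformation. Assign positive integral weights $p_i$ to the variables. Let $P$ be a polynomial whose part of highest weight, say $e$, is an isolated singularity $f$. Then
\begin{equation}\label{eqscale}
F_t(x)=t^eP(t^{-p_1}x_1,\dots,t^{-p_n}x_n)
\end{equation}
is a deformation of $f$. For $t\ne0$, its critical points and values are obtained from those of $P$ by rescaling.

In case i), take $P=\sum T_{a_i}(x_i)$. Its critical points are nondegenerate, and its critical values belong to $\{-n,-n+2,\dots,n\}$. So $\nu\le n+1$. Since $\alpha=\sum\frac1{a_i}<\frac12$, equality holds.

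In case ii), consider $P_0=xy^2+T_{N-1}(x+1)$. It has two critical points on the line $x=0$, both with value $1$. It has $N-2$ further critical points on the line $y=0$, with values $\pm1$. These are $N$ distinct points and the Milnor number of $xy^2+x^{N-1}$ is $N$, so they are all nondegenerate. The sum of $m$ copies of $P_0$ therefore gives $\nu\le m+1$. On the other hand, the width of $xy^2+x^{N-1}$ is $1-\frac1{N-1}$. Hence $\nu\ge m+1-\frac m{N-1}>m$. \qed

\smallskip

The construction (\ref{eqscale}) also turns Theorem \ref{thmlower} into a global statement.

\begin{corollary}
Let $P$ be a polynomial of degree $d\ge3$ in $n$ variables. Assume that its leading form is nonsingular and that all its critical points are nondegenerate. Then $P$ has at least $n+1-\frac{2n}d$ distinct critical values. For $d>2n$ the minimum is exactly $n+1$. \qed
\end{corollary}

\subsection{Proof of Theorem \ref{thmgeneral}}
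\subsubsection{The lower bound}\label{sectdimension}
The argument is a dimension count for the Lyashko--Looijenga map, in the spirit of \cite{gabrielov2,looijenga}. Let $F_\lambda=f+\sum\lambda_jg_j$, $\lambda\in S\subset\bC^\mu$, be a miniversal unfolding with $g_1=1$. Let $\mathcal K\subset S$ be the hypersurface of functions with a degenerate critical point. The functions with at most $k$ distinct critical values form an analytic subset of $S$. We denote by $M_k$ the union of its irreducible components that are not contained in $\mathcal K$.

At a point $\lambda\in\Sigma$, the family is a versal unfolding of the unique critical point $f_\lambda$ of $F_\lambda$. By versality and the curve selection lemma,
\begin{equation}\label{eqmk}
\nu(f_\lambda)\le k\iff\lambda\in M_k.
\end{equation}
The same reasoning shows that $\lambda\in M_k$ as soon as some holomorphic family through $f_\lambda$ contains Morse functions, arbitrarily close to $f_\lambda$, with at most $k$ critical values.

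Off $\mathcal K$, the $\mu$ critical values are local coordinates on $S$. Indeed, their Jacobian matrix consists of the values of the $g_j$ at the critical points, and the $g_j$ are a basis of the Jacobian algebra. Thus $\dim M_k\le k$, and $\dim(M_k\cap\mathcal K)\le k-1$. The set $M_k\cap\mathcal K$ is invariant under adding constants. It contains $M_k\cap\Sigma$, on which the critical value is zero. It follows that $\dim(M_k\cap\Sigma)\le k-2$. Taking $k=m+1$ and using (\ref{eqmk}), we obtain i).

\subsubsection{Arrangements of real lines}\label{sectlines}
Fix real numbers $m_1<\dots<m_d$. For $a\in\bR^d$ with $a_1=a_d=0$, let
$$P_a(x,y)=\prod_{i=1}^d(y-m_ix-a_i),$$
and let $\ell_i$ be the line given by the $i$-th factor. For $2\le i\le d-1$, let $b_i$ be the height of the point $(m_i,a_i)$ above the chord joining $(m_{i-1},a_{i-1})$ and $(m_{i+1},a_{i+1})$. The $b_i$ are linear coordinates on the space of vectors $a$. Consider the simplex
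$$\Pi=\left\{b_i\ge0,\ \textstyle\sum b_i=1\right\}.$$

In the interior of $\Pi$, the points $(m_i,a_i)$ lie on a strictly concave graph. Hence $\ell_h$ passes above the point $\ell_i\cap\ell_j$ if $h$ is between $i$ and $j$, and below it for every other $h\ne i,j$. In particular, no three lines are concurrent. The polynomial $P_a$ has $\binom d2$ critical points at the nodes, and at least one in each of the $\binom{d-1}2$ bounded regions. These numbers add up to $\mu=(d-1)^2$. So there are no other critical points, and all of them are nondegenerate.

Consider the triangle bounded by $\ell_{i-1}$, $\ell_i$ and $\ell_{i+1}$. By the previous paragraph, its interior lies below $\ell_i$ and above all the other lines. It is thus a bounded region on which $P_a<0$. The corresponding critical value is $-v_i(a)$, where $v_i(a)$ is the maximum of $|P_a|$ on the triangle. The function $v_i$ extends continuously to $\Pi$, and it vanishes exactly where the triangle collapses, that is, where $b_i=0$. We obtain a continuous map
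$$\psi:\Pi\to\Pi,\qquad b_i(\psi(a))=\frac{v_i(a)}{\sum_jv_j(a)},$$
which sends each face into itself. The linear homotopy to the identity preserves the boundary, so $\psi$ has degree one over the barycenter. The preimage of the barycenter is a compact subset of the interior of $\Pi$. Choose a compact neighborhood $\Pi'$ of it in the interior. Then every map on $\Pi'$ that is sufficiently close to $\psi$ also takes the barycenter as a value.

\subsubsection{The upper bound}
Let $f$ be a product of $d$ distinct real linear forms, none proportional to $x$, and take the $g_j$ to be monomials. The $\mu$-constant stratum $\Sigma$ is the linear space spanned by the $g_j$ of degree at least $d$ \cite{gabrielovkushnirenko}. Its dimension is $m=1+2+\dots+(d-3)=\binom{d-2}2$.

Let $\lambda\in\Sigma$ be small and real. The germ $f_\lambda$ has $d$ real smooth branches with distinct slopes $m_1<\dots<m_d$. Thus $f_\lambda=u\prod(y-\phi_i(x))$, where $u$ is a real analytic unit and $\phi_i(x)=m_ix+O(x^2)$. For $a\in\Pi'$ and small $t>0$, set
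$$G_{a,t}=u\prod_{i=1}^d(y-\phi_i(x)-ta_i).$$
As $t\to0$, the function $t^{-d}G_{a,t}(tx,ty)$ converges to $u(0)P_a$, locally uniformly in $(x,y)$ and uniformly in $a\in\Pi'$. Therefore $G_{a,t}$ has $\mu$ nondegenerate critical points near the origin. The $\binom d2$ intersections of the branches have critical value zero. The critical values in the $d-2$ triangles are real and continuous in $a$, and after rescaling they converge uniformly to $-u(0)v_i(a)$. By \S\ref{sectlines}, for each small $t$ there is an $a\in\Pi'$ for which these $d-2$ values coincide. The number of critical values of $G_{a,t}$ is then at most
$$1+\binom{d-1}2-(d-3)=m+2.$$

The functions $G_{a,t}$ belong to a holomorphic family with parameters $ta_1,\dots,ta_d$. By \S\ref{sectdimension}, we get $\lambda\in M_{m+2}$. So the analytic set $M_{m+2}$ contains all the real points of $\Sigma$ near the origin, and hence it contains the germ of $\Sigma$. By (\ref{eqmk}), $\nu\le m+2$ on $\Sigma$. Together with i), this proves ii). \qed

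\end{document}
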